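\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,enumitem,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\markdef}[1]{\textbf{#1}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Which sprays cover the space?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E50, 51N20}
\keywords{Sprays, size of the continuum, perpendicular hyperplanes}

\begin{document}
\maketitle

\begin{abstract}
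Let \( Z \) be a union of smooth hypersurfaces of \( \R^d \).
We show that finitely many sprays centered in \( Z \) cover \( \R^d \), whatever the size of the continuum, unless \( Z \) lies on at most \( d/2 \) pairwise perpendicular hyperplanes; in that case such a covering exists if and only if \( \cont < \aleph_\omega \).
For arbitrary sets of centers these hyperplanes are the only obstruction, up to a bounded number of affine subspaces of codimension two.
When the continuum is large, the least number of sprays covering \( \R^d \) lies between \( 3d^2/8 \) and \( 2^{O(d^2)} \).
\end{abstract}

\section{Introduction}

A set \( X \subseteq \R^d \) is a spray centered at \( c \) if each sphere around \( c \) contains only finitely many points of \( X \).
Schmerl, who introduced the notion in the plane~\cite{S03}, asked how many sprays it takes to cover \( \R^d \)~\cite[Question 2.4]{S12}.
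For \( d = 2 \) the answer depends on where the centers are.
Three non-collinear points always work~\cite{V09,S10}, whereas \( n + 2 \) collinear points work exactly when \( \cont \leq \aleph_n \)~\cite{S10}.
Andretta and Izmestiev~\cite{AI} carried the second result to every dimension: \( (n+1)(d-1)+1 \) points in general position inside a hyperplane work exactly when \( \cont \leq \aleph_n \).
They conjectured that, as in the plane, the continuum becomes irrelevant once the centers leave a hyperplane, so that any \( d + 1 \) affinely independent points work.

The underlying problem is to tell which configurations of centers are sensitive to the size of the continuum.
We solve it for all configurations that are rich enough.
Call a family of hyperplanes of \( \R^d \) \markdef{exceptional} if its members are pairwise perpendicular and there are at most \( d/2 \) of them.
For \( d \leq 3 \) this allows only one hyperplane, but in higher dimensions there are new examples.
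We prove the following.
\begin{itemize}
\item
Take finitely many hyperplanes, and on each of them \( K(d) \) points in general position.
If the family is not exceptional, then sprays centered at these points cover \( \R^d \), with no assumption on the continuum.
If it is exceptional, then finitely many sprays centered on the hyperplanes cover \( \R^d \) if and only if \( \cont < \aleph_\omega \) (Theorem~\ref{th:dichotomy}).
\item
There are no other large obstructions.
Any \( Z \subseteq \R^d \) either contains the centers of at most \( L(d) \) sprays covering \( \R^d \), or else lies on an exceptional family together with at most \( L(d) \) affine subspaces of codimension two (Theorem~\ref{th:structure}).
For unions of hypersurfaces this gives an exact classification (Theorem~\ref{th:thick}).
\end{itemize}
For instance, two hyperplanes of \( \R^4 \) carry the centers of a covering in \( \ZFC \) if they meet at any angle other than a right angle, while for a right angle the existence of such a covering is independent of \( \ZFC \).

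The same methods bear on Schmerl's question.
Any \( 2^{2d^2 + O(d \log d)} \) points in general position are the centers of a covering, and if the continuum is large then more than \( 3d^2/8 \) sprays are needed (Theorem~\ref{th:bounds}).
In particular the conjecture of~\cite{AI} is not provable for \( d \geq 4 \).
We have not been able to close the gap between these two bounds, so the exact number of sprays, and even its order of growth, is not determined here.
The constants \( K(d) \) and \( L(d) \) come from a compactness argument, and we give no values for them.

Coverings are obstructed by copies of Kuratowski's cubes.
This principle was developed by Schmerl~\cite{S12,S18} and de la Vega~\cite{V15}, and we prove a short version of it suited to our needs.
The real work is to decide when such cubes exist.
(A related question in incidence geometry, about \( d+1 \) families of concentric spheres, is treated in~\cite{Mak}.)
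The main point is that, along a cube, the distance from a hyperplane containing many centers behaves like an irrational square root.
To prove this we show that a sum of a few squares of real multilinear forms cannot lose all its squarefree monomials, unless a few variables account for the forms.

Section~\ref{sec:notation} fixes the notation and recalls three known theorems.
Section~\ref{sec:boxes} turns the covering problem into a question about analytic maps, which we call boxes.
Section~\ref{sec:squares} proves the result on sums of squares, and Section~\ref{sec:hyperplanes} applies it to boxes whose centers lie on hyperplanes.
The theorems on sprays are collected in Section~\ref{sec:main}.

\section{Notation and preliminary results}\label{sec:notation}

\subsection{Notation}
All theorems are theorems of \( \ZFC \), and \( d \geq 2 \) throughout.
We write \( |v| \) for the Euclidean norm of a vector and \( |I| \) for the cardinality of a set.
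A \markdef{flat} is an affine subspace.
Two hyperplanes are \markdef{perpendicular} if their normal vectors are orthogonal.
A subset of a flat \( F \) of dimension \( e \) is in \markdef{general position in \( F \)} if its subsets of size at most \( e + 1 \) are affinely independent.
Following~\cite{AI}, a set in general position in a hyperplane \( H \) is said to be \markdef{well-placed} in \( H \).

\begin{definition}
A finite set \( C \subseteq \R^d \) is \markdef{sufficient} if \( \R^d = \bigcup_{c \in C} X_c \), where each \( X_c \) is a spray centered at \( c \).
\end{definition}

A finite superset of a sufficient set is sufficient.
Since finitely many sprays with a common center can be merged into one, the least number of sprays covering \( \R^d \) is the least size of a sufficient set.

\begin{lemma}\label{lem:fewhyperplanes}
Let \( F \) be a flat of dimension \( e \geq 1 \).
If \( Z \subseteq F \) does not contain \( n \) points in general position in \( F \), then \( Z \) is covered by at most \( 2^n \) flats of dimension \( e - 1 \) contained in \( F \).
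\end{lemma}

\begin{proof}
Let \( S \subseteq Z \) be maximal in general position.
Then \( |S| < n \), and each point of \( Z \) is in the affine span of at most \( e \) points of \( S \).
\end{proof}

\subsection{Three known theorems}

\begin{theorem}[Kuratowski~\cite{Kur}]\label{th:Kuratowski}
Let \( T_1 , \dots , T_n \) be sets of cardinality at least \( \aleph_{n-1} \).
Then \( T_1 \times \dots \times T_n \) is not a union \( A_1 \cup \dots \cup A_n \) in which each \( A_i \) is finite on every line in the \( i \)-th coordinate direction.
\end{theorem}

The next statement is one direction of the theorem of Andretta and Izmestiev, who derive it from~\cite[Theorem 2]{EJM}.

\begin{theorem}[\cite{AI}]\label{th:AI}
If \( \cont \leq \aleph_n \), then any \( (n+1)(d-1)+1 \) points that are well-placed in a hyperplane form a sufficient set.
\end{theorem}

The third is Gaussian hypercontractivity; see~\cite[Chapter 5]{Jan}.
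Here \( \| \cdot \|_p \) is the \( L^p \)-norm of a random variable.

\begin{theorem}[Nelson]\label{th:Nelson}
If \( W \) is a polynomial of degree at most \( r \) in independent standard Gaussian variables, and \( p \geq 2 \), then \( \| W \|_p \leq (p-1)^{r/2} \| W \|_2 \).
\end{theorem}

\section{Transforming coverings into analytic objects}\label{sec:boxes}

Given a finite set \( C \subseteq \R^d \), we use one real variable \( t_c \) for each \( c \in C \).
We write \( \partial_c = \partial / \partial t_c \), and \( \partial_I = \prod_{c \in I} \partial_c \) for \( I \subseteq C \).

\begin{definition}
A \markdef{\( C \)-box} is a real-analytic map \( x \colon U \to \R^d \), where \( U \subseteq \R^C \) is a product of non-empty open intervals, such that for all \( c \in C \)
\[
\partial_c x \not\equiv 0 \qquad \text{and} \qquad \partial_c \, | x - c |^2 \equiv 0 .
\]
\end{definition}

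Thus varying \( t_c \) moves the point \( x \) along a sphere centered at \( c \).
By convention the empty set has a box.
We shall often use that a non-zero analytic function on \( U \) has a nowhere dense zero set.

Choose any origin, and let \( u = |x|^2 \).
The second condition says that \( \partial_c u = 2 c \cdot \partial_c x \), and therefore
\begin{equation}\label{eq:basic}
\partial_I u = 2 c \cdot \partial_I x \qquad \text{whenever } c \in I \subseteq C .
\end{equation}
Comparing two points of \( I \) we see that
\begin{equation}\label{eq:normal}
\partial_I x \text{ is orthogonal to the affine span of } I .
\end{equation}

\subsection{Boxes prevent coverings}

\begin{proposition}\label{prop:nocover}
If \( C \neq \emptyset \) has a box and \( \cont \geq \aleph_{|C| - 1} \), then \( C \) is not sufficient.
\end{proposition}

\begin{proof}
Shrink \( U \) so that for each \( c \) some coordinate of \( \partial_c x \) has no zeros.
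Then \( x \) maps each segment in the direction of \( t_c \) injectively into a sphere centered at \( c \).
If sprays \( X_c \) covered \( \R^d \), the sets \( x^{-1} [ X_c ] \) would contradict Theorem~\ref{th:Kuratowski}.
\end{proof}

For one hyperplane the next construction essentially inverts the change of coordinates used in~\cite{S10,AI}.
We run several copies of it in orthogonal planes.

\begin{proposition}\label{prop:construction}
Every finite subset of the union of an exceptional family has a box.
\end{proposition}

\begin{proof}
Let \( H_1 , \dots , H_m \) be the hyperplanes, and place the origin in their intersection.
As \( 2m \leq d \), their unit normals \( n_1 , \dots , n_m \) extend to an orthonormal system \( n_1 , \dots , n_m , w_1 , \dots , w_m \).
Write the given set as a disjoint union of sets \( C_j \subseteq H_j \), and let \( a_c = c \cdot w_j \) for \( c \in C_j \).
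For \( t \) near \( 0 \) put
\[
y_j = \sum_{c \in C_j} t_c , \qquad
z_j = \Bigl( 1 + 2 \sum_{c \in C_j} a_c t_c - y_j^2 \Bigr)^{1/2} , \qquad
x = \sum_{j=1}^m ( y_j w_j + z_j n_j ) .
\]
Then \( |x|^2 = m + 2 \sum_c a_c t_c \).
If \( c \in C_j \), then \( \partial_c x = w_j + ( \partial_c z_j ) n_j \neq 0 \).
Since \( c \cdot n_j = 0 \), we get \( \partial_c |x - c|^2 = 2 a_c - 2 c \cdot w_j = 0 \).
\end{proof}

\subsection{Without boxes there are coverings}
Let \( k \) be a subfield of \( \R \), and let \( b_1 , \dots , b_n \) be reals that are algebraically independent over \( k \).
A non-zero polynomial over \( k \) does not vanish at \( b = ( b_1 , \dots , b_n ) \), so the ring of analytic germs at \( b \) contains the field \( k(T) = k ( T_1 , \dots , T_n ) \).
The germs that are algebraic over \( k(T) \) form a field \( \mathcal{N} \).

\begin{lemma}\label{lem:germs}
Evaluation at \( b \) is an isomorphism from \( \mathcal{N} \) onto the field of reals algebraic over \( k(b) \).
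Each \( \partial_i = \partial / \partial T_i \) maps \( \mathcal{N} \) to itself, and for \( g \in \mathcal{N} \) we have \( \partial_i g = 0 \) if and only if \( g(b) \) is algebraic over \( k ( b_j : j \neq i ) \).
\end{lemma}

\begin{proof}
Evaluation is injective because \( \mathcal{N} \) is a field.
It is onto by the implicit function theorem, applied to minimal polynomials.
Let \( Q ( T , Y ) \) be the monic minimal polynomial of \( g \) over \( k(T) \).
Then \( ( \partial_i Q ) ( T , g ) + ( \partial_Y Q ) ( T , g ) \, \partial_i g = 0 \), so \( \partial_i g \in \mathcal{N} \).
As \( \partial_i Q \) has smaller degree in \( Y \) than \( Q \), we have \( \partial_i g = 0 \) exactly when the coefficients of \( Q \) lie in \( k ( T_j : j \neq i ) \).
That field is algebraically closed in \( k(T) \), so this happens exactly when \( g \) is algebraic over it.
\end{proof}

\begin{theorem}\label{th:cover}
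Let \( C \subseteq \R^d \) be finite.
Suppose that whenever \( C' \subseteq C \) has a box, \( C \setminus C' \) contains \( d \) affinely independent points.
Then \( C \) is sufficient.
\end{theorem}

\begin{proof}
Let \( k \) be the countable field generated by the coordinates of the points of \( C \), and let \( B \) be a transcendence basis of \( \R \) over \( k \).
For a real or a point \( a \), let \( \supp ( a ) \) be the least \( S \subseteq B \) such that \( a \) is algebraic over \( k(S) \); this is a finite set.
For \( p \in \R^d \) let \( r_c ( p ) = | p - c |^2 \), so that \( \supp ( r_c ( p ) ) \subseteq \supp ( p ) \).

\begin{claim}
The set \( C_p = \{ c \in C : \supp ( r_c ( p ) ) \neq \supp ( p ) \} \) has a box.
\end{claim}

\begin{proof}
We may assume that \( C_p \neq \emptyset \).
Let \( \supp ( p ) = \{ b_1 , \dots , b_n \} \), and let \( f \in \mathcal{N}^d \) be such that \( f(b) = p \).
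For \( c \in C_p \) choose \( i(c) \) with \( b_{i(c)} \notin \supp ( r_c ( p ) ) \).
By Lemma~\ref{lem:germs}, \( \partial_{i(c)} | f - c |^2 = 0 \) as a germ.
By the same lemma \( \partial_{i(c)} f \) is a non-zero element of \( \mathcal{N}^d \), so it does not vanish at \( b \).
Hence \( x(t) = f ( b + \sum_{c \in C_p} t_c e_{i(c)} ) \) is a box for \( t \) near \( 0 \), where \( e_1 , \dots , e_n \) is the standard basis of \( \R^n \).
\end{proof}

For every \( p \) we can therefore choose an affinely independent set \( J(p) \subseteq C \setminus C_p \) of size \( d \).
For each finite \( S \subseteq B \) fix an injection \( \iota_S \) from the countable set of reals with support \( S \) into \( \N \).
Put \( p \) in \( X_c \), where \( c \) is a point of \( J(p) \) at which \( \iota_{\supp(p)} ( r_c ( p ) ) \) is largest.

The sets \( X_c \) cover \( \R^d \).
Fix \( c \) and \( r \), and suppose that \( p \in X_c \) and \( r_c ( p ) = r \).
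Then \( \supp ( p ) = \supp ( r ) \).
By the choice of \( c \) there are only finitely many possibilities for \( J(p) \) and for the numbers \( r_{c'} ( p ) \) with \( c' \in J(p) \).
Each possibility confines \( p \) to the intersection of \( d \) spheres with affinely independent centers.
Subtracting their equations, we see that this is the intersection of a line and a sphere, so it has at most two points.
Thus \( X_c \) is a spray.
\end{proof}

\section{Sums of squares of multilinear forms}\label{sec:squares}

For a finite set \( N \), let
\[
A(N) = \R [ \varepsilon_i : i \in N ] / ( \varepsilon_i^2 : i \in N ) .
\]
This graded algebra has as a basis the monomials \( \varepsilon^I = \prod_{i \in I} \varepsilon_i \) with \( I \subseteq N \).
The \markdef{width} \( w(P) \) of \( P \in A(N) \) is the least number of variables that must be set to \( 0 \) to make \( P \) vanish.
It is \( \infty \) if \( P \) has a non-zero constant term.

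If \( f \) is an analytic function of variables that include the \( t_i \) with \( i \in N \), its \markdef{jet} at a point \( t^0 \) is
\[
\hat{f} = \sum_{I \subseteq N} \partial_I f ( t^0 ) \, \varepsilon^I \in A(N) .
\]
By the Leibniz rule, \( f \mapsto \hat{f} \) is a ring homomorphism.

In \( A(N) \) a sum of squares can vanish: for example \( ( \varepsilon_1 + \varepsilon_2 )^2 + ( \varepsilon_1 - \varepsilon_2 )^2 = 0 \).
The next theorem says that a bounded number of variables is always to blame.
Let
\[
\kappa ( n , D ) = 8 D^2 \bigl( 24 \, n D^4 2^D \bigr)^{2D} .
\]

\begin{theorem}\label{th:squares}
Suppose \( P_1 , \dots , P_n \in A(N) \) are homogeneous of degree \( D \geq 1 \) and \( P_1^2 + \dots + P_n^2 = 0 \).
Then all the \( P_a \) vanish after at most \( \kappa ( n , D ) \) variables are set to \( 0 \).
\end{theorem}

We postpone the proof in order to derive two consequences.
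The first uses a device of Nisan and Smolensky from the theory of decision trees (see~\cite{BW}): remove a few variables to lower the degree, and repeat.

\begin{corollary}\label{cor:general}
If \( C \) is in general position in \( \R^d \) and has a box, then \( |C| \leq d \, \kappa ( d , d ) \).
\end{corollary}

\begin{proof}
Take jets at a point where \( \partial_c x \neq 0 \) for all \( c \in C \).
We define \( C = C_d \supseteq \dots \supseteq C_0 \) so that the jet \( \hat{x} \) in the variables of \( C_D \) has degree at most \( D \).
For \( D = d \) this holds by~\eqref{eq:normal}.
Suppose it holds for some \( D \geq 1 \).
By~\eqref{eq:basic} the jet \( \hat{u} \) in these variables also has degree at most \( D \).
As \( \hat{u} = | \hat{x} |^2 \), the squares of the degree \( D \) parts of the \( d \) coordinates of \( \hat{x} \) add up to \( 0 \).
By Theorem~\ref{th:squares} we obtain \( C_{D-1} \) by removing at most \( \kappa ( d , D ) \leq \kappa ( d , d ) \) points.
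Finally \( C_0 = \emptyset \), by the choice of the base point.
\end{proof}

The second consequence is that \( A(N) \) behaves like a real polynomial ring once elements of bounded width are ignored.
We express this by a limit, in the manner of~\cite{ESS}.
Fix \( m \geq 1 \), a non-principal ultrafilter on \( \N \), and finite sets \( N_\nu \) for \( \nu \in \N \), each partitioned into \( m \) parts.
``For most \( \nu \)'' refers to the ultrafilter.

Let \( \mathcal{A} \) be the ring of all sequences \( ( P_\nu ) \) of bounded degree with \( P_\nu \in A ( N_\nu ) \).
It is graded by \( \N^m \), by counting the variables from each part, and so also by total degree.
Let \( \mathfrak{n} \) consist of the sequences such that, for some \( k \in \N \), we have \( w ( P_\nu ) \leq k \) for most \( \nu \).
As \( w ( P + Q ) \leq w(P) + w(Q) \) and \( w ( PQ ) \leq w(P) \), this is a proper ideal, and it is homogeneous for both gradings.
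The \markdef{limit ring} is \( \mathcal{B} = \mathcal{A} / \mathfrak{n} \).
It is an \( \R \)-algebra, and \( \deg \) denotes its total degree.

\begin{proposition}\label{prop:limit}
\( \mathcal{B} \) is an integral domain, and a sum of squares in \( \mathcal{B} \) vanishes only if all its terms do.
Consequently, for non-zero elements,
\[
\deg ( fg ) = \deg f + \deg g , \qquad \deg ( f_1^2 + \dots + f_n^2 ) = 2 \max_a \deg f_a .
\]
\end{proposition}

\begin{proof}
Passing to leading terms, it is enough to treat elements that are homogeneous for the total degree.
Suppose \( f_1 , \dots , f_n \) have degree \( D \) and \( \sum f_a^2 = 0 \).
If \( D = 0 \) the conclusion is clear.
Otherwise, for most \( \nu \) the sum of the squares of representatives vanishes after a bounded number of variables is set to \( 0 \).
By Theorem~\ref{th:squares} all the \( f_a \) are \( 0 \).
In particular \( \mathcal{B} \) has no non-zero nilpotent elements.

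To exclude zero divisors we use a standard argument of differential algebra.
The operator \( \theta_i = \varepsilon_i \, \partial / \partial \varepsilon_i \) is a derivation of \( A(N) \).
If \( P^r R = 0 \), then applying \( \theta_i \) and multiplying by \( P \) gives \( P^{r+1} \theta_i R = 0 \).
Suppose now that \( PQ = 0 \), that \( Q \) is homogeneous of degree \( E \), and that \( \varepsilon^J \) occurs in \( Q \).
Then \( ( \prod_{i \in J} \theta_i ) Q \) is a non-zero multiple of \( \varepsilon^J \), so \( P^{E+1} \varepsilon^J = 0 \).
Hence \( w ( P^{E+1} ) \leq E \).

Let \( fg = 0 \) in \( \mathcal{B} \), where \( g \neq 0 \) has degree \( E \), and let \( ( P_\nu ) \), \( ( Q_\nu ) \) be homogeneous representatives.
There is \( k \) such that, for most \( \nu \), setting \( k \) suitable variables to \( 0 \) kills \( P_\nu Q_\nu \) but not \( Q_\nu \).
For these \( \nu \) we get \( w ( P_\nu^{E+1} ) \leq k + E \).
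So \( f \) is nilpotent, and \( f = 0 \).
\end{proof}

The proof of Theorem~\ref{th:squares} begins with a rescaling of the kind used in matrix scaling, and then evaluates the forms at Gaussian variables.
The gradient estimate in Claim~\ref{cl:gradient} is the rotation argument of Maurey and Pisier; finer estimates of this type are in~\cite{EI}.

\begin{proof}[Proof of Theorem~\ref{th:squares}]
Write \( ( P_1 , \dots , P_n ) = \sum_{|I| = D} x_I \varepsilon^I \) with \( x_I \in \R^n \), not all zero.
The hypothesis says that
\begin{equation}\label{eq:hyp}
\sum_{I \subseteq V , \, |I| = D} x_I \cdot x_{V \setminus I} = 0 \qquad \text{for every } V \subseteq N \text{ with } |V| = 2D .
\end{equation}
Let \( I_1 , \dots , I_M \) be a maximal family of pairwise disjoint sets with \( x_{I_j} \neq 0 \).
Its union meets every \( I \) with \( x_I \neq 0 \), so it is enough to show that \( DM \leq \kappa ( n , D ) \).
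For this purpose we may discard the other variables and assume that \( N = I_1 \cup \dots \cup I_M \).

\begin{claim}\label{cl:scaling}
We may assume that \( \sum_I | x_I |^2 = 1 \), and that \( \sum_{I \ni i} | x_I |^2 \leq 2/M \) for all \( i \in N \).
\end{claim}

\begin{proof}
For \( s \in \R^N \) let \( s(I) = \sum_{i \in I} s_i \) and
\[
\varphi ( s ) = \log \sum_I | x_I |^2 e^{s(I)} - \frac{s(N)}{M} .
\]
Keeping only the terms \( I_1 , \dots , I_M \) and using the inequality between the arithmetic and geometric means, we see that \( \varphi \) is bounded below.
Hence \( \varphi ( s ) + M^{-1} \sqrt{1 + |s|^2} \) attains its minimum, and at that point \( | \nabla \varphi | \leq 1/M \).
Replace \( x_I \) by \( \gamma e^{s(I)/2} x_I \), choosing \( \gamma > 0 \) so that the squared norms add up to \( 1 \).
This multiplies each equation~\eqref{eq:hyp} by a constant, and now \( \sum_{I \ni i} | x_I |^2 = \partial_i \varphi ( s ) + 1/M \leq 2/M \).
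\end{proof}

From now on regard \( P(X) = \sum_I x_I X^I \) as an ordinary polynomial map, and let \( X , Y \) be independent standard Gaussian vectors in \( \R^N \).
Put
\[
F = | P(X) |^2 , \qquad
R = \sum_{S \neq \emptyset} | \partial_S P(X) |^2 , \qquad
W = \sum_{S \subseteq N} (-1)^{|S|} | \partial_S P(X) |^2 .
\]
Then \( \E F = 1 \) and \( 0 \leq F \leq W + R \).
Let \( p = 12 \, n D^4 2^D \).

\begin{claim}\label{cl:wick}
\( \| W \|_p \leq ( 2p )^D \sqrt{2D/M} \).
\end{claim}

\begin{proof}
Expanding the squares and summing over \( S \subseteq I \cap J \) gives
\[
W = \sum_{I , J} ( x_I \cdot x_J ) \, X^{I \triangle J} \prod_{i \in I \cap J} ( X_i^2 - 1 ) .
\]
For disjoint \( K , L \subseteq N \) the variables \( X^L \prod_{i \in K} ( X_i^2 - 1 ) \) are pairwise orthogonal, with second moment \( 2^{|K|} \).
The coefficient of such a variable in \( W \) is a sum of at most \( 4^{D - |K|} \) terms \( x_I \cdot x_J \), and by~\eqref{eq:hyp} it is \( 0 \) when \( K = \emptyset \).
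By the Cauchy--Schwarz inequality and Claim~\ref{cl:scaling},
\[
\| W \|_2^2 \leq 4^D \sum_{I \cap J \neq \emptyset} | x_I |^2 | x_J |^2
\leq 4^D \sum_{i \in N} \Bigl( \sum_{I \ni i} | x_I |^2 \Bigr)^2
\leq 4^D \cdot \frac{2D}{M} .
\]
As \( W \) has degree at most \( 2D \), Theorem~\ref{th:Nelson} gives the claim.
\end{proof}

\begin{claim}\label{cl:gradient}
\( \| R \|_p \leq \frac12 \| F \|_p \).
\end{claim}

\begin{proof}
Let \( Q \) be a coordinate of \( P \).
The function \( \tau ( \vartheta ) = Q ( X \cos \vartheta + Y \sin \vartheta ) \) is a trigonometric polynomial of degree at most \( D \), and for each \( \vartheta \) it has the distribution of \( Q(X) \).
By Minkowski's inequality each Fourier coefficient of \( \tau \) has \( L^{2p} \)-norm at most \( \| Q(X) \|_{2p} \).
As \( \tau' ( 0 ) = \nabla Q(X) \cdot Y \), it follows that
\[
\| \nabla Q(X) \cdot Y \|_{2p} \leq D ( D + 1 ) \| Q(X) \|_{2p} \leq 2 D^2 \| Q(X) \|_{2p} .
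\]
Moreover \( \E ( \nabla Q(X) \cdot Y )^{2p} = ( 2p - 1 )!! \; \E | \nabla Q(X) |^{2p} \), and \( ( 2p - 1 )!! \geq p! \geq ( p/3 )^p \).
Hence \( | \nabla Q(X) |^2 \) has \( L^p \)-norm at most \( 12 D^4 \| F \|_p / p \).
Let \( \Gamma ( X ) = \sum_i | \partial_i P(X) |^2 \).
Summing over the \( n \) coordinates of \( P \) we get
\[
\| \Gamma ( X ) \|_p \leq \frac{12 \, n D^4}{p} \| F \|_p = 2^{-D} \| F \|_p .
\]

Each \( \partial_i P \) is multilinear, so \( \partial_i P ( X + Y ) = \sum_{S \not\ni i} \partial_S \partial_i P(X) \, Y^S \).
Averaging over \( Y \) yields
\[
\E_Y \, \Gamma ( X + Y ) = \sum_i \sum_{S \not\ni i} | \partial_S \partial_i P(X) |^2 \geq R .
\]
The vector \( X + Y \) has the distribution of \( \sqrt{2} X \), and \( \Gamma \) is homogeneous of degree \( 2D - 2 \).
By Jensen's inequality \( \| R \|_p \leq 2^{D-1} \| \Gamma ( X ) \|_p \leq \frac12 \| F \|_p \).
\end{proof}

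The two claims give
\[
\tfrac12 \leq \tfrac12 \| F \|_p \leq \| W \|_p \leq ( 2p )^D \sqrt{2D/M} .
\]
So \( M \leq 8 D ( 2p )^{2D} \), that is, \( DM \leq \kappa ( n , D ) \).
\end{proof}

\section{Boxes with centers on hyperplanes}\label{sec:hyperplanes}

Let \( x \) be a \( C \)-box and let \( G \subseteq C \).
For an analytic function \( f \) on the domain of \( x \), let \( \deg_G f \) be the largest size of a set \( I \subseteq G \) with \( \partial_I f \not\equiv 0 \).
Differentiation does not increase \( \deg_G \), and \( \deg_G ( fg ) \leq \deg_G f + \deg_G g \).

Suppose \( G \) is well-placed in a hyperplane \( H \).
Choose orthonormal coordinates in which \( H = \R^{d-1} \times \{ 0 \} \), and write \( x = ( y , z ) \), so that \( z \) is the signed distance of \( x \) from \( H \).
Any \( d \) points of \( G \) span \( H \), so~\eqref{eq:basic} and~\eqref{eq:normal} give
\begin{equation}\label{eq:degrees}
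\deg_G y \leq d - 1 , \qquad \deg_G u \leq d - 1 , \qquad \partial_I u = 2 c \cdot \partial_I y \quad ( c \in I \subseteq G ) .
\end{equation}
Thus \( z^2 = u - |y|^2 \) has low degree.
We show that \( z \) itself is not even a quotient of functions of low degree.

\begin{lemma}\label{lem:irrational}
There is \( K_1 = K_1 ( d ) \) such that, in the situation above, if \( |G| \geq K_1 \) then there is no analytic \( g \not\equiv 0 \) with \( \deg_G g \leq 2d \) and \( \deg_G ( gz ) \leq 2d \).
\end{lemma}

\begin{proof}
Otherwise for every \( \nu \) there is a counterexample with \( |G| \geq \nu \).
In each of them \( \partial_c y \not\equiv 0 \) for all \( c \in G \).
Indeed, if \( \partial_c y \equiv 0 \), then \( \partial_c u \equiv 0 \) by~\eqref{eq:degrees}, so \( \partial_c ( z^2 ) \equiv 0 \), and hence \( \partial_c x \equiv 0 \).

Let \( h = gz \), and take jets in the variables of \( G \) at a point where \( g \) and all the vectors \( \partial_c y \) are non-zero.
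The jets of \( y , u , g , h \) have degree at most \( 2d \).
As \( \nu \) varies they define elements \( \hat{y} \in \mathcal{B}^{d-1} \) and \( \hat{u} , \hat{g} , \hat{h} \in \mathcal{B} \), where \( \mathcal{B} \) is the limit ring with \( m = 1 \).

The element \( \hat{g} \) is non-zero, since it has a non-zero constant term; let \( a = \deg \hat{g} \).
Let \( b \) be the largest degree of a coordinate of \( \hat{y} \).
In the \( \nu \)-th example at least \( \nu \) variables occur in the linear part of the jet of \( y \), so \( b \geq 1 \).
By~\eqref{eq:degrees}, a monomial of positive degree occurs in the jet of \( u \) only if it occurs in the jet of \( y \).
Hence \( \deg \hat{u} \leq b \).
Now
\[
| \hat{g} \hat{y} |^2 + \hat{h}^2 = \hat{g}^2 \hat{u} .
\]
By Proposition~\ref{prop:limit} the left side has degree at least \( 2a + 2b \), while the right side has degree at most \( 2a + b \).
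This is a contradiction.
\end{proof}

For the rest of this section \( H_1 , \dots , H_m \) are distinct hyperplanes, and \( G_j \) is a finite set that is well-placed in \( H_j \) and disjoint from the other \( H_l \).
We assume that \( x \) is a box for \( G_1 \cup \dots \cup G_m \), and we let \( z_j \) be the signed distance of \( x \) from \( H_j \).

\begin{proposition}\label{prop:perpendicular}
Suppose \( | G_j | \geq K_1 \) for all \( j \).
Then each \( z_j \) depends only on the variables of \( G_j \), and the hyperplanes are pairwise perpendicular.
\end{proposition}

\begin{proof}
Fix \( j \), let \( G = G_j \), and write \( x = ( y , z_j ) \) as above.
Let \( c \in G_l \) with \( l \neq j \), and let \( g = \partial_c z_j \).
Since \( c \notin H_j \), the point \( c \) together with any \( d \) points of \( G \) spans \( \R^d \).
So \( \deg_G g \leq d - 1 \) by~\eqref{eq:normal}.
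Also \( 2 g z_j = \partial_c ( u - |y|^2 ) \), so \( \deg_G ( g z_j ) \leq 2d - 2 \) by~\eqref{eq:degrees}.
Lemma~\ref{lem:irrational} forces \( g \equiv 0 \), which proves the first assertion.

Now let \( l \neq j \), and let \( \gamma \) be the inner product of the unit normals of \( H_j \) and \( H_l \).
Then \( z_l - \gamma z_j \) is an affine function of \( y \), and \( z_l \) does not depend on the variables of \( G \).
If \( \gamma \neq 0 \) then \( \deg_G z_j \leq d - 1 \), against Lemma~\ref{lem:irrational} with \( g = 1 \).
\end{proof}

It remains to see that each hyperplane uses up two dimensions.
The proof ends with a familiar observation: a smooth Fermat hypersurface in \( m \) variables is not defined by a sum of fewer than \( m \) squares.

\begin{theorem}\label{th:exceptional}
There is \( K_2 = K_2 ( d ) \) such that if \( | G_j | \geq K_2 \) for all \( j \), then the family \( H_1 , \dots , H_m \) is exceptional.
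\end{theorem}

\begin{proof}
Suppose not.
By Proposition~\ref{prop:perpendicular} there is \( m \) with \( d/2 < m \leq d \) such that for every \( \nu \) there is an example with \( m \) pairwise perpendicular hyperplanes and \( | G_j | \geq \max ( \nu , K_1 ) \) for all \( j \).
In each example put the origin in the intersection of the hyperplanes, and write
\[
x = ( y , z_1 , \dots , z_m ) , \qquad y \in \R^e , \qquad e = d - m < m .
\]
Let \( c' \in \R^e \) be the \( y \)-part of a center \( c \).
If \( c \in G_j \), then the \( z_j \)-coordinate of \( c \) is \( 0 \), and \( \partial_c z_l \equiv 0 \) for \( l \neq j \).
Hence \( \partial_c u = 2 c' \cdot \partial_c y \), and so
\begin{equation}\label{eq:uy}
\partial_I u = 2 c' \cdot \partial_I y \qquad ( c \in I ) .
\end{equation}
If \( \partial_c y \equiv 0 \), it follows that \( \partial_c ( z_j^2 ) \equiv 0 \) and \( \partial_c x \equiv 0 \).
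So \( \partial_c y \not\equiv 0 \) for all \( c \), and in particular \( e \geq 1 \).
By~\eqref{eq:degrees}, \( \deg_{G_j} y \) and \( \deg_{G_j} u \) are less than \( d \) for each \( j \).

Take jets in all the variables, at a point where all the \( \partial_c y \) are non-zero.
We obtain \( \hat{y} \in \mathcal{B}^e \) and \( \hat{u} \in \mathcal{B} \), where the limit ring is graded by \( \N^m \) according to the parts \( G_1 , \dots , G_m \).
Let \( y_\alpha \) be the component of \( \hat{y} \) of degree \( \alpha \in \N^m \), let
\[
\Sigma = \{ 0 \} \cup \{ \alpha \in \N^m : y_\alpha \neq 0 \} ,
\]
and let \( \Pi \subseteq \R^m \) be the convex hull of \( \Sigma \).
Then:
\begin{enumerate}[label={\upshape (\roman*)}]
\item
\( \Sigma \) contains the standard basis vectors \( e_1 , \dots , e_m \), since every variable occurs in the linear part of the jet of \( y \);
\item\label{it:u}
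the non-zero components of \( \hat{u} \) have their degrees in \( \Sigma \), by~\eqref{eq:uy};
\item\label{it:axes}
the non-zero components of \( | \hat{y} |^2 - \hat{u} \) have their degrees on the coordinate axes, since \( |y|^2 - u = - \sum_j z_j^2 \) and \( z_j \) depends only on the variables of \( G_j \).
\end{enumerate}

Let \( \alpha \neq 0 \) be a vertex of \( \Pi \).
The only way to write \( 2 \alpha \) as a sum of two points of \( \Pi \) is \( \alpha + \alpha \), and in particular \( 2 \alpha \notin \Pi \).
By~\ref{it:u} the component of \( | \hat{y} |^2 - \hat{u} \) of degree \( 2 \alpha \) is \( | y_\alpha |^2 \), which is non-zero by Proposition~\ref{prop:limit}.
By~\ref{it:axes}, \( \alpha \) lies on an axis.
Therefore, if \( D_j \geq 1 \) is largest such that \( D_j e_j \in \Sigma \), the function \( \ell ( \alpha ) = \sum_j \alpha_j / D_j \) is at most \( 1 \) on \( \Pi \).

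Introduce indeterminates \( s_1 , \dots , s_m \), and let
\[
( Y_1 (s) , \dots , Y_e (s) ) = \sum_{\ell ( \alpha ) = 1} y_\alpha s^\alpha .
\]
When \( \ell ( \beta ) = 2 \), the coefficient of \( s^\beta \) in \( \sum_a Y_a (s)^2 \) is the component of \( | \hat{y} |^2 - \hat{u} \) of degree \( \beta \).
So by~\ref{it:axes}
\begin{equation}\label{eq:fermat}
\sum_{a=1}^e Y_a (s)^2 = \sum_{j=1}^m F_j \, s_j^{2 D_j} , \qquad \text{where } F_j = | y_{D_j e_j} |^2 \neq 0 .
\end{equation}
View this as an identity over the algebraic closure of the field of fractions of \( \mathcal{B} \), which has characteristic \( 0 \).
The \( e < m \) polynomials \( Y_a \) vanish at the origin, so they have another common zero \( s \neq 0 \).
At that point all partial derivatives of the left side of~\eqref{eq:fermat} vanish.
Hence \( 2 D_j F_j s_j^{2 D_j - 1} = 0 \) for all \( j \), so \( s = 0 \), a contradiction.
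\end{proof}

\section{The main results}\label{sec:main}

We can now return to sprays.
Let \( K(d) = K_2 ( d ) + d^2 \).

\begin{theorem}\label{th:dichotomy}
Let \( H_1 , \dots , H_m \) be distinct hyperplanes of \( \R^d \), with \( m \geq 1 \).
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{th:dichotomy-a}
Suppose the family is not exceptional.
If each \( C_j \) is a set of \( K(d) \) points well-placed in \( H_j \), then \( C_1 \cup \dots \cup C_m \) is sufficient.
\item\label{th:dichotomy-b}
Suppose the family is exceptional.
Then \( H_1 \cup \dots \cup H_m \) has a finite sufficient subset if and only if \( \cont < \aleph_\omega \).
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{th:dichotomy-a}
Either two of the hyperplanes are not perpendicular, or \( m \geq \lfloor d/2 \rfloor + 1 \).
In both cases some subfamily of at most \( d \) hyperplanes is not exceptional, so we may assume that \( m \leq d \).
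For \( l \neq j \) the hyperplane \( H_l \) contains at most \( d - 1 \) points of \( C_j \).
Discarding such points, we may assume that each \( C_j \) is disjoint from the other hyperplanes and has at least \( K_2 + d \) points.

Suppose \( C' \subseteq C_1 \cup \dots \cup C_m \) has a box.
By Theorem~\ref{th:exceptional} there is \( j \) with \( | C' \cap C_j | < K_2 \).
Then \( C_j \setminus C' \) contains \( d \) points, and they are affinely independent.
So Theorem~\ref{th:cover} applies.

\ref{th:dichotomy-b}
If \( \cont < \aleph_\omega \), apply Theorem~\ref{th:AI} in \( H_1 \).
Otherwise no finite subset is sufficient, by Propositions~\ref{prop:construction} and~\ref{prop:nocover}.
\end{proof}

\subsection{The number of sprays}
Let
\[
\lambda ( d ) = \sum_{0 \leq j < \lfloor d/2 \rfloor} ( d - j ) , \qquad
\mu ( d ) = d + 8 d^3 \bigl( 24 \, d^5 2^d \bigr)^{2d} .
\]
Thus \( \lambda ( d ) \) equals \( ( 3 d^2 + 2d ) / 8 \) for even \( d \) and \( 3 ( d^2 - 1 ) / 8 \) for odd \( d \), while \( \mu ( d ) = 2^{2 d^2 + O ( d \log d )} \).

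\begin{theorem}\label{th:bounds}
\leavevmode
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{th:bounds-a}
Any \( \mu ( d ) \) points in general position in \( \R^d \) form a sufficient set.
\item\label{th:bounds-b}
If \( \cont \geq \aleph_{\lambda ( d ) - 1} \), then \( \R^d \) is not the union of \( \lambda ( d ) \) sprays.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{th:bounds-a}
As \( \mu ( d ) = d + d \, \kappa ( d , d ) \), Corollary~\ref{cor:general} shows that a subset with a box omits at least \( d \) of the points.
Apply Theorem~\ref{th:cover}.

\ref{th:bounds-b}
Split any \( \lambda ( d ) \) points into \( \lfloor d/2 \rfloor \) groups, of sizes \( d , d - 1 , \dots \).
We choose one hyperplane through each group in turn.
When \( j \) hyperplanes have been chosen, the next normal must be orthogonal to the \( j \) previous normals and to \( d - j - 1 \) differences of points.
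These are only \( d - 1 \) linear conditions, so there is a non-zero solution.
Hence the points lie on an exceptional family, and Propositions~\ref{prop:construction} and~\ref{prop:nocover} apply.
\end{proof}

For example, seven sprays do not cover \( \R^4 \) if \( \cont \geq \aleph_6 \).
Since \( \lambda ( d ) \geq d + 1 \) for \( d \geq 4 \), in these dimensions the conjecture of~\cite{AI} fails when the continuum is large enough.
Theorem~\ref{th:bounds} does not decide the conjecture for \( d = 3 \).

\subsection{Arbitrary sets of centers}
Let \( L(d) = 2^{\mu ( d ) + K(d)} \).

\begin{theorem}\label{th:structure}
For every \( Z \subseteq \R^d \) at least one of the following holds:
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{th:structure-a}
\( Z \) has a sufficient subset of size at most \( L(d) \);
\item\label{th:structure-b}
\( Z \) is covered by a (possibly empty) exceptional family of hyperplanes together with at most \( L(d) \) flats of dimension \( d - 2 \).
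\end{enumerate}
\end{theorem}

\begin{proof}
Suppose~\ref{th:structure-a} fails.
By Theorem~\ref{th:bounds}, \( Z \) does not contain \( \mu ( d ) \) points in general position.
By Lemma~\ref{lem:fewhyperplanes} it is covered by at most \( 2^{\mu ( d )} \) hyperplanes.
Call one of these rich if it contains \( K(d) \) points of \( Z \) that are well-placed in it.
By Lemma~\ref{lem:fewhyperplanes} again, the part of \( Z \) in a hyperplane that is not rich is covered by at most \( 2^{K(d)} \) flats of dimension \( d - 2 \).

If the rich hyperplanes did not form an exceptional family, then neither would some subfamily of at most \( d \) of them.
Theorem~\ref{th:dichotomy} would then give a sufficient subset of \( Z \) of size at most \( d K(d) \leq L(d) \).
So~\ref{th:structure-b} holds.
\end{proof}

The configurations in~\cite{AI}, whether well-placed or in general position, have the property that any \( d \) of their points are affinely independent.
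A flat of dimension \( d - 2 \) contains fewer than \( d \) points of such a set, and we obtain:

\begin{corollary}
Let \( C \subseteq \R^d \) be a finite set, any \( d \) points of which are affinely independent.
If \( C \) is not sufficient, then all but at most \( ( d - 1 ) L(d) \) of its points lie on an exceptional family of hyperplanes.
\end{corollary}

Call a non-empty set \( Z \subseteq \R^d \) \markdef{thick} if no non-empty relatively open subset of \( Z \) is covered by finitely many flats of dimension \( d - 2 \).
Open sets and smooth hypersurfaces are thick, and so is any union of thick sets.
For thick sets the classification is exact.

\begin{theorem}\label{th:thick}
Let \( Z \subseteq \R^d \) be thick.
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{th:thick-a}
If \( Z \) does not lie on an exceptional family, then \( \R^d \) is the union of at most \( L(d) \) sprays centered in \( Z \).
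\item\label{th:thick-b}
If \( Z \) lies on an exceptional family, then \( \R^d \) is the union of finitely many sprays centered in \( Z \) if and only if \( \cont < \aleph_\omega \).
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{th:thick-a}
Otherwise \( Z \) is as in Theorem~\ref{th:structure}\ref{th:structure-b}.
The part of \( Z \) outside the hyperplanes is relatively open and is covered by finitely many flats of dimension \( d - 2 \).
So it is empty, against the hypothesis.

\ref{th:thick-b}
If there is such a covering, then \( \cont < \aleph_\omega \) by Theorem~\ref{th:dichotomy}\ref{th:dichotomy-b}.
Conversely, by thickness there is a hyperplane \( H \) of the family such that \( Z \cap H \) is not covered by finitely many flats of dimension \( d - 2 \).
By Lemma~\ref{lem:fewhyperplanes}, \( Z \cap H \) has arbitrarily large finite subsets that are well-placed in \( H \).
If \( \cont < \aleph_\omega \), one of them is sufficient by Theorem~\ref{th:AI}.
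\end{proof}

The lower bound in Theorem~\ref{th:bounds} comes from exceptional families, and by Theorem~\ref{th:structure} these account for every obstruction up to a bounded error.
We cannot exclude other boxes with a moderate number of centers, which leaves the following question.

\begin{problem}
Is it provable in \( \ZFC \) that \( \lambda ( d ) + 1 \) sprays cover \( \R^d \)?
Is there at least a bound that is polynomial in \( d \)?
\end{problem}

The proof of Corollary~\ref{cor:general} shows that a polynomial bound for \( \kappa ( n , D ) \) in Theorem~\ref{th:squares} would answer the second question.

\end{document}
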